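\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\OFIN}{OFIN}
\DeclareMathOperator{\ONORM}{ONORM}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness of the Haagerup tensor norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47L25, 46M05, 46B28. Secondary: 46L07.}
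\keywords{Operator spaces, tensor norms, Haagerup tensor product}

\begin{abstract}
No tensor norm on Banach spaces respects both subspaces and quotients. For operator spaces the Haagerup tensor norm $h$ does, and we show that this property characterizes it: an operator space tensor norm which is completely injective and completely projective, even in just one of its variables, is equal to $h$ or to its transpose. If the two properties hold with constants $K_1$ and $K_2$, the same conclusion holds at every matrix level up to the factor $K_1K_2$, which is optimal. We also prove that there are exactly $N!$ completely injective and completely projective tensor products of $N$ operator spaces, one for each ordering of the factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Grothendieck's \emph{R\'esum\'e} \cite{Gro}, tensor norms have been organized according to the way they treat subspaces and quotients. The smallest tensor norm on Banach spaces respects the former and the largest respects the latter. One cannot have both: no tensor norm is injective and projective at the same time \cite[20.20]{DF}.

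It was therefore remarkable that the theory of operator spaces should contain such a norm. The Haagerup tensor norm $h$ originated in unpublished work of Haagerup and was named by Effros and Kishimoto \cite{EK}. Through the work of Paulsen and Smith \cite{PS}, Blecher and Paulsen \cite{BP}, Effros and Ruan \cite{ER91} and Blecher \cite{Ble}, it turned out to be completely injective, completely projective, self-dual and associative, though not symmetric. It has since become one of the main tools in the study of operator spaces, algebras and modules (see the monographs \cite{BLM,ER,Pis}).

A general theory of operator space tensor norms (o.s.\ tensor norms, for short) was proposed in \cite{BP,Ble} and has been developed systematically by Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG}. These authors show how much the mere existence of $h$ changes Grothendieck's picture. For instance, it splits the natural norms into two separate families, one above $h$ and one below it. This leads to a basic question. Is the Haagerup norm one of many o.s.\ tensor norms that respect subspaces and quotients, or is it determined by this property?

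The earlier results that we know of concern particular norms. Oikhberg and Pisier \cite{OP} proved that the completely projective norm $h+h^t$ is not completely injective, and the corresponding question for the two-sided natural norms is settled in \cite[Sec.~12]{CDG}. Defant and Wiesner \cite{DW,Wie} constructed a large class of completely projective norms, the $\lambda$-tensor norms, and conditions for their injectivity were given in \cite{AKL}. For a general norm which is completely injective and completely projective, the operator space Grothendieck theorem \cite{PSh,HM08} shows that at the Banach space level it lies, up to constants, between $h+h^t$ and $h\cap h^t$ (see \cite[Sec.~12]{CDG}). This tool gives no isometric information, and Araiza, Junge and Palazuelos \cite{AJP} have shown that it fails at the matrix levels.

Here we answer the question completely. \emph{The only o.s.\ tensor norms which are completely injective and completely projective are $h$ and its transpose $h^t$.} It is enough to assume the two properties in one of the variables, and for finite-dimensional spaces. The result is also stable: if they hold for $\alpha$ with constants $K_1$ and $K_2$, and $K=K_1K_2$, then
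\[
K^{-1}h\le \alpha\le Kh\qquad\text{or}\qquad K^{-1}h^t\le \alpha\le Kh^t
\]
at all matrix levels, and this constant cannot be improved. For $N$ factors, the only completely injective and completely projective tensor products are the $N!$ products $E_{\sigma(1)}\otimes_h\cdots\otimes_h E_{\sigma(N)}$. In this last statement we need only assume that the product is functorial and has $\C$ as a unit. Thus the cross-norm property, associativity, self-duality and the existence of a preferred order of the factors are all forced by the behavior on subspaces and quotients.

Our analytic tool is a variant of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP} in which the column norm has coefficient exactly one. We obtain it by adapting the truncation and iteration method of Haagerup and Musat \cite{HM07}. Used with many auxiliary variables, it converts a crude growth estimate at the Banach space level into a sharp inequality at every matrix level.

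\bigskip
Section \ref{sec:def} fixes the notation and collects the standard facts that we use. Section \ref{sec:lemmas} contains the basic lemmas, which concern norms on tuples of elements of a single operator space. In Section \ref{sec:main} we prove the \emph{Uniqueness Theorem} \ref{thm:main}, and in Section \ref{sec:several} we extend it to several factors. Section \ref{sec:cons} gives applications to symmetric, self-dual, $\lambda$- and natural o.s.\ tensor norms. We close with some open questions.

\section{Basic definitions}\label{sec:def}

We refer to \cite{ER,Pis} for operator spaces and follow \cite{CDG} for tensor norms. The scalars are complex. We write $\ONORM$ and $\OFIN$ for the classes of all normed and all finite-dimensional operator spaces, and $E'$ for the dual of $E$. The opposite space $E^{\op}$ is $E$ with the matrix norms $\|[x_{ij}]\|_{M_n(E^{\op})}=\|[x_{ji}]\|_{M_n(E)}$.

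\subsection{Tensor norms and tensor functors}

An \emph{o.s.\ tensor norm} $\alpha$ on $\OFIN$ or $\ONORM$ gives, for each pair $F,E$ in the class, an operator space structure $F\otimes_\alpha E$ on the algebraic tensor product. It is required to be \emph{reasonable}, that is, $\min\le\alpha\le\proj$, and to satisfy $\|S\otimes T\|_{\cb}\le\|S\|_{\cb}\|T\|_{\cb}$. Its matrix norms are denoted by $\alpha_n(\,\cdot\,;F,E)$, and we omit $n$ when $n=1$. An inequality $\alpha\le c\beta$ between tensor norms always refers to all spaces and all matrix levels, and so does the word \emph{equivalent}. The transpose, the opposite and (on $\OFIN$) the dual of $\alpha$ are the o.s.\ tensor norms given by
\[
F\otimes_{\alpha^t}E=E\otimes_\alpha F,\quad
F\otimes_{\alpha^{\op}}E=(F^{\op}\otimes_\alpha E^{\op})^{\op},\quad
F\otimes_{\alpha'}E=(F'\otimes_\alpha E')'.
\]

The \emph{Haagerup tensor norm} is
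\[
h_n(u;F,E)=\inf\big\{\|x\|\,\|y\| : u=x\odot y,\ x\in M_{n,r}(F),\ y\in M_{r,n}(E),\ r\ge1\big\},
\]
where $x\odot y=[\sum_k x_{ik}\otimes y_{kj}]$. It is associative, it preserves complete isometries and complete quotients in each variable, and it satisfies $h'=h$ and $h^{\op}=h^t$. See \cite[Chap.~9]{ER}, \cite[Chap.~5]{Pis} and \cite[Sec.~1.5]{BLM}.

More generally, an \emph{$N$-fold tensor functor} $\alpha$ gives an operator space structure $\alpha(E_1,\dots,E_N)$ on $E_1\otimes\cdots\otimes E_N$, in such a way that tensor products of complete contractions are complete contractions and
\begin{equation}\label{eq:unit}
\alpha(\C,\dots,\C,E,\C,\dots,\C)=E
\end{equation}
for each position of $E$. If it lies between the $N$-fold minimal and projective norms, we call it an \emph{$N$-fold o.s.\ tensor norm}. Duals are defined as above.

\subsection{Injectivity and projectivity with constants}

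\begin{definition}\label{def:defect}
Let $K_1,K_2\ge1$. An o.s.\ tensor norm $\alpha$ is \emph{completely right $K_1$-injective} if
\[
\alpha_n(u;F,E)\le K_1\,\alpha_n(u;F,G)
\]
whenever $F$ and $E\subset G$ are in $\OFIN$ and $u\in M_n(F\otimes E)$. It is \emph{completely right $K_2$-projective} if, for $F,E,G\in\OFIN$ and any complete quotient $q:G\to E$, each $u\in M_n(F\otimes E)$ can be written as $(id_F\otimes q)_n(w)$ with
\[
\alpha_n(w;F,G)\le K_2\,\alpha_n(u;F,E).
\]
If both conditions hold with $K_1K_2\le K$, we say that $\alpha$ has \emph{right defect at most $K$}. The left defect, and the defect of a tensor functor in any given variable, are defined in the same way.
\end{definition}

A norm which is completely right-injective and completely right-projective in the usual sense has right defect one, since quotient norms are attained in finite dimensions.

\begin{lemma}\label{lem:dual}
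If a tensor functor $\alpha$ has defect at most $K$ in some variable, then so do $\alpha'$ and $\alpha^{\op}$.
\end{lemma}

\begin{proof}
This is clear for $\alpha^{\op}$. For $\alpha'$, recall that adjoints interchange complete isometries and complete quotients in $\OFIN$, and that $M_n(X')=\CB(X,M_n)$. Hence $K_1$-injectivity of $\alpha$ gives $K_1$-projectivity of $\alpha'$ by the Arveson--Wittstock extension theorem, and $K_2$-projectivity of $\alpha$ gives $K_2$-injectivity of $\alpha'$ by the definition of the cb-norm.
\end{proof}

\subsection{Rows and columns}

For a finite family $y=(y_k)$ in $E\subset\mathcal B(H)$ we write
\[
\|y\|_{c}=\Big\|\sum_k y_k^*y_k\Big\|^{1/2},\qquad \|y\|_{r}=\Big\|\sum_k y_ky_k^*\Big\|^{1/2}
\]
for its norms as a column and as a row. The spaces $C_m=M_{m,1}$ and $R_m=M_{1,m}$ are both regarded as $\C^m$, with canonical basis $e=(e_1,\dots,e_m)$. On each of them a linear operator $A$ has cb-norm $\|A\|$, and $C_m'=C_m^{\op}=R_m$. For every o.s.\ tensor norm, $C_m\otimes_\alpha C_n=C_{mn}$ and $R_m\otimes_\alpha R_n=R_{mn}$, because this is so for $\min$ and $\proj$. Moreover $C_p\otimes_hR_q=M_{p,q}$ and $R_p\otimes_hC_q=M_{p,q}'$. All this can be found in \cite[Secs.~3.4 and 9.3]{ER}.

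The last identity means that for $x\in M_{p,q}(E)$,
\begin{equation}\label{eq:Tx}
T_x:R_p\otimes_hC_q\to E,\quad e_i\otimes e_k\mapsto x_{ik},\qquad\text{satisfies}\qquad\|T_x\|_{\cb}=\|x\|.
\end{equation}
In particular the matrix $[e_i\otimes e_k]\in M_{p,q}(R_p\otimes_hC_q)$ has norm one, and the map $e_k\mapsto y_k$ has cb-norm $\|y\|_c$ on $R_m$ and $\|y\|_r$ on $C_m$.

The tensor $\Delta_m=\sum_{k=1}^me_k\otimes e_k$ distinguishes $h$ from $h^t$:
\begin{equation}\label{eq:hvalues}
h(\Delta_m;C_m,R_m)=1,\qquad h(\Delta_m;R_m,C_m)=m.
\end{equation}
We will often average over the unitary group $U(m)$. For $z=\sum z_{kl}e_k\otimes e_l$,
\begin{equation}\label{eq:average}
\int_{U(m)}(U\otimes\overline U)z\,dU=\frac{\tr z}{m}\,\Delta_m.
\end{equation}
Each $U\otimes\overline U$ is an isometry of $R_m\otimes_\alpha C_m$, so the functional $\tr$ attains its norm on this space at a multiple of $\Delta_m$. That is,
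\begin{equation}\label{eq:tracedual}
\alpha'(\Delta_m;C_m,R_m)\,\alpha(\Delta_m;R_m,C_m)=m.
\end{equation}

\section{The basic lemmas}\label{sec:lemmas}

In the Banach space setting, injectivity and projectivity conflict because Hilbert space sits in $L_\infty$ in very different ways as a subspace and as a quotient. We make the same comparison for operator spaces. The result is a strong restriction, which leaves room only for a choice between rows and columns.

\subsection{The truncation lemma}

Let $I$ be a finite set, let $\Omega=\{1,i,-1,-i\}^I$ with the uniform probability, and let $(\eps_j)_{j\in I}$ be the coordinate functions. With the bound $C\max(s,t)$, part (a) below is the dual form of the noncommutative Khintchine inequality \cite{LPP}. The proof follows the scheme of \cite{HM07}, except that we truncate on one side at a time.

\begin{lemma}\label{lem:trunc}
Let $s,t>0$ and let $z=(z_j)_{j\in I}$ be a family in a unital $C^*$-algebra $\mathcal A$ with $\|z\|_c\le s$ and $\|z\|_r\le t$.
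\begin{enumerate}[(a)]
\item There is $f:\Omega\to\mathcal A$ such that $\E[\overline{\eps_j}f]=z_j$ for all $j$ and $\|f\|_\infty\le s+2t$.
\item For each $\eta>0$ there is $d=d(I,s,t,\eta)$, independent of $\mathcal A$ and $z$, such that, if we allow the bound $s+2t+\eta$, the values of $f$ can be taken in the span of the words of length at most $d$ in the $z_j$ and $z_j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Put $S=\sum_j\eps_jz_j$ and
\[
D=S^*S-\sum_jz_j^*z_j=\sum_{j\ne k}\overline{\eps_j}\eps_k\,z_j^*z_k .
\]
The function $D$ is self-adjoint and the functions $\overline{\eps_j}\eps_k$, $j\ne k$, are orthonormal, so
\[
\E D^2=\sum_{j\ne k}z_j^*z_kz_k^*z_j\le s^2t^2.
\]
Let $Q=(1+s^{-2}D_+)^{1/2}$, where $D_+$ is the positive part of $D$. Then $S^*S\le s^2Q^2$, so $g=SQ^{-1}$ satisfies $\|g\|_\infty\le s$. For $Y=S-g=S(1-Q^{-1})$, functional calculus in $D$ gives
\[
Y^*Y\le s^2(Q-1)^2\le \frac{D^2}{4s^2},\qquad YY^*\le SS^* .
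\]
The remainders $z_j'=z_j-\E[\overline{\eps_j}g]=\E[\overline{\eps_j}Y]$ therefore satisfy, by Bessel's inequality,
\[
\sum_j (z_j')^*z_j'\le\E[Y^*Y]\le t^2/4,\qquad \sum_j z_j'(z_j')^*\le\E[YY^*]\le t^2 .
\]

Thus, by subtracting the coefficients of a function of norm at most $s$, we pass from the pair of column and row bounds $(s,t)$ to $(t/2,t)$. Applying this to $z_j^*$ and $\overline{\eps_j}$ and taking adjoints, we can also pass from $(s,t)$ to $(s,s/2)$ with a function of norm at most $t$. Alternating the two steps produces the bounds
\[
(s,t),\quad(t/2,t),\quad(t/2,t/4),\quad(t/8,t/4),\quad(t/8,t/16),\quad\dots
\]
with functions of norms at most $s,t,t/2,t/4,\dots$. The remainders tend to zero, and the sum of these functions is the required $f$.

$(b)$ Let $Z$ be the direct sum of all families $z$ in $\mathcal B(\ell_2)$ with $\|z\|_c\le s$ and $\|z\|_r\le t$. Apply $(a)$ in the unital $C^*$-algebra generated by $Z$. Approximate each value $f(\omega)$ within $\eta/(1+|I|)$ by $P_\omega(Z)$, where $P_\omega$ is a $*$-polynomial in noncommuting variables $X_j$, and put
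\[
\widetilde P_\omega=P_\omega+\sum_j\eps_j(\omega)\big(X_j-\E[\overline{\eps_j}P]\big).
\]
Then $\E[\overline{\eps_j}\widetilde P]=X_j$ and $\|\widetilde P_\omega(Z)\|\le s+2t+\eta$. Any family $z$ as in the statement generates a separable $C^*$-algebra, so $\|\widetilde P_\omega(z)\|\le\|\widetilde P_\omega(Z)\|$. We take for $d$ the largest degree of the $\widetilde P_\omega$.
\end{proof}

\subsection{The lifting lemma}

For $y\in E^m$, $A\in M_m$ and a linear map $T$ on $E$, write $Ay=(\sum_lA_{kl}y_l)_k$ and $Ty=(Ty_k)_k$.

\begin{definition}
A \emph{gauge of length $m$} is an assignment $\Phi$ of a norm $\Phi_E$ on $E^m$ to each $E\in\OFIN$ such that
\begin{enumerate}
\item[(G1)] $\Phi_G(Ty)\le\|T\|_{\cb}\,\Phi_E(y)$ for every $T:E\to G$;
\item[(G2)] $\Phi_E(Ay)\le\|A\|\,\Phi_E(y)$ for every $A\in M_m$.
\end{enumerate}
It has \emph{defect at most $K$} if there are $K_1,K_2$ with $K_1K_2\le K$ such that $\Phi_E(y)\le K_1\Phi_G(y)$ whenever $E\subset G$, and each $y\in E^m$ lifts along any complete quotient $G\to E$ to some $\widetilde y\in G^m$ with $\Phi_G(\widetilde y)\le K_2\Phi_E(y)$.
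\end{definition}

We attach to a gauge the two numbers
\[
a(\Phi)=\Phi_{R_m}(e),\qquad b(\Phi)=\Phi_{C_m}(e).
\]
Condition (G1) alone gives $\Phi_E(y)\le a(\Phi)\|y\|_c$ and $\Phi_E(y)\le b(\Phi)\|y\|_r$. A finite defect gives a bound in which $a$ and $b$ exchange their roles and a small factor appears.

\begin{lemma}\label{lem:lift}
Let $\Phi$ be a gauge of length $m$ and defect at most $K$. Let $E\in\OFIN$, $y=(y_1,\dots,y_\ell,0,\dots,0)\in E^m$, $0<\lambda<1$ and $\eta>0$. There is $W\in\OFIN$ containing $E$ such that
\[
\Phi_W(y)\le(1+\eta)K\,\frac{(m+\ell\sqrt m)^{1/2}}{m}\left(\frac{b(\Phi)\|y\|_c}{1-\lambda}+\frac{2a(\Phi)\|y\|_r}{\lambda}\right).
\]
\end{lemma}

\begin{proof}
We may assume $y\ne0$ and $E\subset\mathcal B(H)$. Put $s=\|y\|_c/(1-\lambda)$ and $t=2\|y\|_r/\lambda$. Let $V$ be $\C^m$ with the matrix norms
\[
\Big\|\sum_kx_k\otimes e_k\Big\|_{M_p(V)}=\max\{s\|x\|_c,\ t\|x\|_r\},\qquad x=(x_k)\in (M_p)^m.
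\]
The map $e_k\mapsto s(e_k,0)+t(0,e_k)$ is a complete isometry from $V$ into $C_m\oplus_\infty R_m$. Hence
\begin{equation}\label{eq:V}
\Phi_V(e)\le K_1\big(s\,b(\Phi)+t\,a(\Phi)\big).
\end{equation}

Take $I=\{1,\dots,m\}\times\{1,\dots,\ell\}$ and $d=d(I,1-\lambda,\lambda/2,\eta)$ from the Truncation Lemma \ref{lem:trunc}. Let $W\subset\mathcal B(H)$ be the span of $E$ and of the words of length at most $d$ in the $y_l$ and $y_l^*$. Consider the finite-dimensional spaces
\[
G=\ell_\infty(\Omega;W),\qquad G_0=\{f\in G:\ \E[\overline{\eps_{kl}}f]=0\text{ for all }(k,l)\in I\},
\]
and the elements $g_k=\sum_{l\le\ell}\eps_{kl}y_l$ of $G$, for $1\le k\le m$.

We claim that $e_k\mapsto g_k+G_0$ has cb-norm at most $1+\eta$ from $V$ to $G/G_0$. Let $\sum x_k\otimes e_k$ be in the unit ball of $M_p(V)$. The family $z_{kl}=x_k\otimes y_l$ satisfies
\[
\|z\|_c=\|x\|_c\|y\|_c\le1-\lambda,\qquad \|z\|_r=\|x\|_r\|y\|_r\le\lambda/2 .
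\]
Words of length at most $d$ in the $z_{kl}$ and their adjoints belong to $M_p(W)$. So Lemma \ref{lem:trunc}$(b)$ gives $f\in M_p(G)$ with $\|f\|\le1+\eta$ and $\E[\overline{\eps_{kl}}f]=x_k\otimes y_l$. Since $f-\sum x_k\otimes g_k\in M_p(G_0)$, the claim follows.

Now use (G1) and lift along $G\to G/G_0$. We obtain $\widetilde g\in G^m$ such that
\begin{equation}\label{eq:lifted}
\Phi_G(\widetilde g)\le(1+\eta)K_2\,\Phi_V(e),\qquad \E[\overline{\eps_{kl}}\,\widetilde g_k]=y_l\quad\text{for }(k,l)\in I.
\end{equation}
Let $\Gamma$ be the random $m\times m$ matrix with entries $\eps_{kl}$ in its first $\ell$ columns and zeros elsewhere. Averaging the identities in \eqref{eq:lifted} over $k$ gives $y=m^{-1}\E[\Gamma^*\widetilde g]$. Evaluation at a point of $\Omega$ is a complete contraction from $G$ to $W$, so (G1) and (G2) yield
\begin{equation}\label{eq:recover}
\Phi_W(y)\le\frac{\E\|\Gamma\|}{m}\,\Phi_G(\widetilde g).
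\end{equation}
Finally, the diagonal of $\Gamma^*\Gamma$ has norm $m$, and the squared Hilbert--Schmidt norm of its off-diagonal part has expectation $\ell(\ell-1)m$. Thus $\E\|\Gamma\|^2\le m+\ell\sqrt m$. Together with \eqref{eq:V}, \eqref{eq:lifted} and \eqref{eq:recover}, this proves the lemma.
\end{proof}

\subsection{The gap lemma}

The case $\ell=m$ of the Lifting Lemma shows that $a(\Phi)$ and $b(\Phi)$ cannot be comparable when $m$ is large.

\begin{lemma}\label{lem:gap}
If $\Phi$ is a gauge of length $m$ and defect at most $K$, then
\[
\min\{a(\Phi),b(\Phi)\}\le17K^2m^{-1/4}\max\{a(\Phi),b(\Phi)\}.
\]
\end{lemma}

\begin{proof}
Write $a=a(\Phi)$ and $b=b(\Phi)$. Let $E$ be $\C^m$ with the structure that makes the sum map $R_m\oplus_\infty C_m\to E$ a complete quotient. The identity maps $R_m\to E$ and $C_m\to E$ are complete contractions, so $\|e\|_c\le1$ and $\|e\|_r\le1$ in $E$. Apply Lemma \ref{lem:lift} with $\ell=m$ and $\lambda=1/2$, pass from $W$ to its subspace $E$, and let $\eta\to0$. This gives
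\begin{equation}\label{eq:sumspace}
\Phi_E(e)\le 6\sqrt2\,K_1K\,m^{-1/4}\max\{a,b\}.
\end{equation}

Any lifting of $e$ to $R_m\oplus_\infty C_m$ has the form $(Ae,(I_m-A)e)$ with $A\in M_m$. For a suitable $A$ we therefore have
\[
\Phi_{R_m}(Ae)\le K_2\Phi_E(e),\qquad \Phi_{C_m}((I_m-A)e)\le K_2\Phi_E(e).
\]
If $U$ is unitary, replacing $A$ by $UAU^*$ changes neither left-hand side: the factor $U$ is covered by (G2), and the factor $U^*$ amounts to applying a complete isometry of $R_m$ or $C_m$ to each entry. Averaging over $U$ and writing $\tau=\tr(A)/m$, we get
\[
\min\{a,b\}\le|\tau|\,a+|1-\tau|\,b\le2K_2\Phi_E(e).
\]
The conclusion follows from \eqref{eq:sumspace}, since $12\sqrt2<17$.
\end{proof}

\subsection{The limit lemma}

Next we keep $\ell$ fixed and let $m$ grow. All numerical constants then disappear. A sequence of gauges $\Phi^m$ of lengths $m=1,2,\dots$ is \emph{compatible} if $\Phi^{m+1}_E(y,0)=\Phi_E^m(y)$ for all $E$ and $y\in E^m$.

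\begin{lemma}\label{lem:limit}
Let $(\Phi^m)$ be compatible gauges of defect at most $K$. Suppose that
\[
b(\Phi^m)\le M\sqrt m\quad\text{for all }m,\qquad\text{and}\qquad\liminf_{m\to\infty}\frac{a(\Phi^m)}{\sqrt m}=0 .
\]
Then $a(\Phi^\ell)\le KM$ for every $\ell$. The same is true with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
For $m\ge\ell$, apply Lemma \ref{lem:lift} to $E=R_\ell$ and $y=(e_1,\dots,e_\ell,0,\dots,0)$, for which $\|y\|_c=1$ and $\|y\|_r=\sqrt\ell$. Since $R_\ell$ is an injective operator space, there is a completely contractive projection from $W$ onto it. Hence
\[
a(\Phi^\ell)\le\Phi_W^m(y)\le(1+\eta)K\Big(1+\frac{\ell}{\sqrt m}\Big)^{1/2}\left(\frac{M}{1-\lambda}+\frac{2\sqrt\ell}{\lambda}\,\frac{a(\Phi^m)}{\sqrt m}\right).
\]
Take the lower limit in $m$, and then let $\lambda,\eta\to0$. For the last assertion, use the gauges $E\mapsto\Phi^m_{E^{\op}}$.
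\end{proof}

\subsection{The pairing lemma}

It remains to extract gauges from the matrix levels of a tensor functor $\alpha$. Consider a normed space
\[
\mathcal X=M_{P,Q}\big(\alpha(E_1,\dots,E_N)\big),
\]
where each $E_j$ is a Haagerup product of finite-dimensional row and column spaces, and $\C^P$ and $\C^Q$ are written as tensor products of Hilbert spaces. As a vector space, $\mathcal X$ is the tensor product of all these factors, which we call its \emph{legs}. A matrix $A$ acting on a single leg has norm at most $\|A\|$ on $\mathcal X$, by Ruan's axioms or by the functoriality of $h$ and $\alpha$.

Suppose that the legs are grouped into pairs, the two legs of a pair having the same dimension. The \emph{paired tensor} $u\in\mathcal X$ is the tensor product of the tensors $\Delta$ of all the pairs. Now single out a leg of dimension $m$ which is a Haagerup factor of $E_i$. Let $\mathcal X(E)$ be the space obtained by replacing this leg with $E\in\OFIN$. For $y\in E^m$, let $u(y)\in\mathcal X(E)$ be obtained from $u$ by replacing the corresponding $\Delta_m$ with $\sum_ke_k\otimes y_k$, where $e_k$ belongs to the partner leg.

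\begin{lemma}\label{lem:pair}
If $\alpha$ has defect at most $K$ in the $i$-th variable, then $\Phi^m_E(y)=\|u(y)\|_{\mathcal X(E)}$ is a gauge of defect at most $K$. When $m$ varies and the other pairs are kept fixed, these gauges are compatible.
\end{lemma}

\begin{proof}
Condition (G1) is functoriality. Condition (G2) holds because $u(Ay)$ is obtained from $u(y)$ by applying the transpose of $A$ to the partner leg. Compatibility follows by applying the inclusion $\C^m\to\C^{m+1}$ and the coordinate projection $\C^{m+1}\to\C^m$ to that leg. Since $h$ preserves complete isometries, $\Phi^m$ inherits the constant $K_1$ from $\alpha$.

Let $q:G\to E$ be a complete quotient. Since $h$ preserves complete quotients, $u(y)$ has a lifting $w\in\mathcal X(G)$ with $\|w\|\le K_2\|u(y)\|$. On each of the other pairs, the operators $U\otimes\overline U$ act isometrically, commute with the map induced by $q$, and fix $u(y)$. Averaging $w$ over all these unitary groups gives another lifting, whose norm is no larger. By \eqref{eq:average} it is of the form $u(\widetilde y)$ with $\widetilde y\in G^m$, and then $q\widetilde y=y$.
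\end{proof}

\section{The uniqueness theorem}\label{sec:main}

We first decide, at the Banach space level, whether a given norm is to be compared with $h$ or with $h^t$. The Gap Lemma gives such an alternative for each fixed space on the left, and a connectedness argument shows that the choice is the same for columns and for rows.

\begin{proposition}\label{prop:orient}
Let $\alpha$ be an o.s.\ tensor norm with right defect at most $K$. After replacing $\alpha$ by $\alpha^{\op}$ if necessary, there are infinitely many $m$ such that
\[
\alpha(\Delta_m;C_m,R_m)\le17K^2m^{1/4}\quad\text{and}\quad\alpha'(\Delta_m;C_m,R_m)\le17K^2m^{1/4}.
\]
\end{proposition}

\begin{proof}
Fix $m$ so large that $\delta_m=17K^2m^{-1/4}<1$. For $\theta\in[0,1]$ let $F_\theta$ be $\C^m$ with the matrix norms
\[
\Big\|\sum_kx_k\otimes e_k\Big\|=\max\{(1-\theta)\|x\|_c,\ \theta\|x\|_r\}.
\]
Thus $F_0=C_m$ and $F_1=R_m$. Every $A\in M_m$ has cb-norm $\|A\|$ on $F_\theta$, so $\Phi^\theta_E(y)=\alpha(\sum_ke_k\otimes y_k;F_\theta,E)$ is a gauge of defect at most $K$. By the Gap Lemma \ref{lem:gap}, the function
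\[
\rho(\theta)=\frac{a(\Phi^\theta)}{b(\Phi^\theta)}=\frac{\alpha(\Delta_m;F_\theta,R_m)}{\alpha(\Delta_m;F_\theta,C_m)}
\]
takes no values in $(\delta_m,\delta_m^{-1})$.

The ratio between $\|x\|_c$ and $\|x\|_r$ is at most $\sqrt m$ in either order. So the identity $F_\theta\to F_{\theta'}$ has cb-norm at most $1+2\sqrt m\,|\theta-\theta'|$, and $\rho$ is continuous. Consequently either $\rho\le\delta_m$ on all of $[0,1]$, or $\rho\ge\delta_m^{-1}$ on all of $[0,1]$.

As $\Delta_m$ has norm $\sqrt m$ in $C_m\otimes_\alpha C_m$ and in $R_m\otimes_\alpha R_m$, the first alternative gives, at $\theta=0$ and $\theta=1$,
\begin{equation}\label{eq:case}
\alpha(\Delta_m;C_m,R_m)\le\delta_m\sqrt m,\qquad\alpha(\Delta_m;R_m,C_m)\ge\delta_m^{-1}\sqrt m .
\end{equation}
The second gives \eqref{eq:case} with $C_m$ and $R_m$ interchanged, which is \eqref{eq:case} for $\alpha^{\op}$. One of the two occurs for infinitely many $m$, and \eqref{eq:tracedual} finishes the proof.
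\end{proof}

This rough estimate improves itself, and passes to all the matrix levels.

\begin{proposition}\label{prop:upper}
Let $\alpha$ be an o.s.\ tensor norm with right defect at most $K$. If $\liminf_m m^{-1/2}\alpha(\Delta_m;C_m,R_m)=0$, then $\alpha\le Kh$ on $\OFIN$.
\end{proposition}

\begin{proof}
Fix $n$. For $E\in\OFIN$ and $y\in E^m$, let $\Phi_E^m(y)$ be the norm of
\[
u(y)=\Big[\sum_{k=1}^m(e_i\otimes e_k)\otimes(y_k\otimes e_j)\Big]_{i,j}\in M_n\big((R_n\otimes_hC_m)\otimes_\alpha(E\otimes_hC_n)\big).
\]
This is the situation of the Pairing Lemma \ref{lem:pair}: the row index of the matrix is paired with $R_n$, its column index with $C_n$, and $E$ replaces the partner of $C_m$. So the $\Phi^m$ are compatible gauges of defect at most $K$.

Take first $E=C_m$. The matrix $x=[e_i\otimes e_k]\in M_{n,m}(R_n\otimes_hC_m)$ has norm one. So does the row $v\in M_{1,mn}(C_m\otimes_hC_n)$ which lists the basis vectors $e_{k'}\otimes e_{j'}$, because $C_m\otimes_hC_n=C_{mn}$. We have $u(e)=(x\otimes v)B$, where $B$ is the scalar matrix
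\[
B_{(k,k',j'),\,j}=\delta_{kk'}\delta_{j'j}.
\]
Since $B^*B=mI_n$ and $\alpha\le\proj$, it follows that $b(\Phi^m)\le\sqrt m$.

Take now $E=R_m$. Each entry of $u(e)$ is the image of $\Delta_m\in C_m\otimes R_m$ under a tensor product of complete contractions. Therefore
\[
a(\Phi^m)\le n^2\alpha(\Delta_m;C_m,R_m).
\]

The Limit Lemma \ref{lem:limit} now gives $a(\Phi^\ell)\le K$ for every $\ell$, a bound which no longer depends on $n$. Finally, let $x\in M_{n,\ell}(F)$ and $y\in M_{\ell,n}(E)$ be arbitrary. With the notation of \eqref{eq:Tx}, we have $x\odot y=(T_x\otimes T_y)_n(u(e))$, where $e$ is the basis of $R_\ell$. Hence
\[
\alpha_n(x\odot y;F,E)\le\|x\|\,\|y\|\,a(\Phi^\ell)\le K\|x\|\,\|y\|.\qedhere
\]
\end{proof}

\begin{theorem}[Uniqueness Theorem]\label{thm:main}
Let $\alpha$ be an o.s.\ tensor norm on $\OFIN$ or $\ONORM$ which is completely right $K_1$-injective and completely right $K_2$-projective, and put $K=K_1K_2$. Then exactly one of the following holds:
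\[
K^{-1}h\le\alpha\le Kh,\qquad\qquad K^{-1}h^t\le\alpha\le Kh^t.
\]
In particular, $h$ and $h^t$ are the only o.s.\ tensor norms which are completely right-injective and completely right-projective. The same statements hold on the left.
\end{theorem}

\begin{proof}
Since $h^{\op}=h^t$, we may assume that $\alpha$ itself satisfies the conclusion of Proposition \ref{prop:orient}. By Lemma \ref{lem:dual}, Proposition \ref{prop:upper} applies to both $\alpha$ and $\alpha'$. Thus $\alpha\le Kh$ and $\alpha'\le Kh$ on $\OFIN$, and the second inequality dualizes to $h=h'\le K\alpha$.

Suppose that $\alpha$ is defined on $\ONORM$. Then $\overleftarrow\alpha\le\alpha\le\overrightarrow\alpha$, where the cofinite hull $\overleftarrow\alpha$ is the supremum over finite-dimensional quotients and the finite hull $\overrightarrow\alpha$ is the infimum over finite-dimensional subspaces \cite[Prop.~3.2]{CDG}. Both hulls depend monotonically on the restriction of $\alpha$ to $\OFIN$, and $\overleftarrow h=h=\overrightarrow h$ \cite[Sec.~5]{CDG}. So the two inequalities extend to $\ONORM$.

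The alternatives exclude each other by \eqref{eq:hvalues}. The left version follows by transposition.
\end{proof}

\begin{example}
The constant is optimal for every $K\ge1$. Indeed, $\alpha=\max\{\min,K^{-1}h\}$ is a completely injective o.s.\ tensor norm. It satisfies $K^{-1}h\le\alpha\le h$, so it is completely $K$-projective on both sides. For $m\ge K$,
\[
\alpha(\Delta_m;R_m,C_m)=m/K=K^{-1}h(\Delta_m;R_m,C_m).
\]
Thus $\alpha$ attains the lower bound of the theorem, and by \eqref{eq:tracedual} its dual attains the upper bound.
\end{example}

\begin{remark}
If the two conditions of Definition \ref{def:defect} are assumed only for $n=1$, the same proof gives the conclusion of Theorem \ref{thm:main} at the Banach space level. One takes $n=1$ throughout and uses the Hahn--Banach theorem in Lemma \ref{lem:dual}.
\end{remark}

\section{Tensor products of several factors}\label{sec:several}

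For a permutation $\sigma$ of $\{1,\dots,N\}$, let $h_\sigma(E_1,\dots,E_N)$ be the structure obtained from $E_{\sigma(1)}\otimes_h\cdots\otimes_hE_{\sigma(N)}$ by returning the factors to their original positions. In the next theorem $\alpha$ is not assumed to come from iterating a two-fold tensor norm.

\begin{theorem}\label{thm:several}
Let $\alpha$ be an $N$-fold o.s.\ tensor norm on $\OFIN$ with defect at most $K$ in each variable. There is a unique permutation $\sigma$ such that
\[
K^{-(N-1)}h_\sigma\le\alpha\le K^{N-1}h_\sigma .
\]
\end{theorem}

\begin{proof}
For $i\ne j$, define an o.s.\ tensor norm $F\otimes_{\alpha_{ij}}E$ by placing $F$ in position $i$, $E$ in position $j$ and $\C$ everywhere else. Then $\alpha_{ji}=\alpha_{ij}^t$. Write $i\to j$ if $\alpha_{ij}$ is equivalent to $h$. By Theorem \ref{thm:main}, exactly one of $i\to j$ and $j\to i$ holds, so this relation is a tournament. Every finite tournament has a directed path through all its vertices, as one sees by inserting the vertices one at a time. Relabeling, we may assume that $1\to2\to\cdots\to N$.

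Let $r_0=r_N=n$ and $r_1,\dots,r_{N-1}\ge1$. For $J\subset\{2,\dots,N\}$ put $E_i=A_i\otimes_hC_{r_i}$, where
\[
A_i=R_{r_{i-1}}\ \text{ if }i\in J\cup\{1\},\qquad A_i=C_{r_{i-1}}\ \text{ otherwise}.
\]
Consider the paired tensor
\[
u_J=\Big[\sum_{k_1,\dots,k_{N-1}}(e_{k_0}\otimes e_{k_1})\otimes(e_{k_1}\otimes e_{k_2})\otimes\cdots\otimes(e_{k_{N-1}}\otimes e_{k_N})\Big]_{k_0,k_N}
\]
in $M_n(\alpha(E_1,\dots,E_N))$. We prove by induction on $|J|$ that, for all choices of the dimensions,
\begin{equation}\label{eq:chain}
\|u_J\|\le K^{|J|}\prod_{i\in\{2,\dots,N\}\setminus J}\sqrt{r_{i-1}} .
\end{equation}

For $J=\emptyset$ we argue as in Proposition \ref{prop:upper}. Let $x=[e_{k_0}\otimes e_{k_1}]$, and for $i\ge2$ let $v^i$ be the row listing the basis of the column space $E_i$. These matrices have norm one, and $u_\emptyset=(x\otimes v^2\otimes\cdots\otimes v^N)B$. Here $B$ is a matrix of zeros and ones whose $n$ columns have disjoint supports, each of size $r_1\cdots r_{N-1}$. This gives \eqref{eq:chain}.

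Assume \eqref{eq:chain} for $J$, and let $i\ge2$ be outside $J$. Apply the Pairing Lemma \ref{lem:pair} to the leg $A_i$, with $m=r_{i-1}$ and the other dimensions fixed. Then $b(\Phi^m)=\|u_J\|\le M\sqrt m$, where $M$ is the right-hand side of \eqref{eq:chain} without the factor $\sqrt{r_{i-1}}$. On the other hand, expand the tensors $\Delta$ of all the other pairs, and let $L$ be the number of terms, which does not depend on $m$. Since $i-1\to i$,
\[
a(\Phi^m)=\|u_{J\cup\{i\}}\|\le L\,\alpha_{i-1,i}(\Delta_m;C_m,R_m)\le LK .
\]
The Limit Lemma \ref{lem:limit} gives $a(\Phi^m)\le KM$ for all $m$, which is \eqref{eq:chain} for $J\cup\{i\}$.

For $J=\{2,\dots,N\}$, any product $x^1\odot\cdots\odot x^N$ of matrices of sizes $r_{i-1}\times r_i$ is the image of $u_J$ under $T_{x^1}\otimes\cdots\otimes T_{x^N}$. Its norm is therefore at most $K^{N-1}\prod_i\|x^i\|$, which means that $\alpha\le K^{N-1}h_{id}$. Since $(\alpha')_{ij}=(\alpha_{ij})'$ and $h'=h$, the dual norm defines the same tournament. Hence $\alpha'\le K^{N-1}h_{id}$ as well, and dualizing gives the lower bound. Finally, the tournament of $h_\sigma$ is the linear order given by $\sigma$, so $\sigma$ is unique.
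\end{proof}

In the isometric case we can remove every reference to $\min$ and $\proj$ from the hypotheses.

\begin{proposition}\label{prop:reasonable}
An $N$-fold tensor functor on $\OFIN$ with defect one in each variable is an $N$-fold o.s.\ tensor norm.
\end{proposition}

\begin{proof}
Let $E_i=R_{p_i}\otimes_hC_{q_i}$ and $x^i=[e_k\otimes e_l]\in M_{p_i,q_i}(E_i)$. The Kronecker product $u=x^1\otimes\cdots\otimes x^N$ is a paired tensor, in which every leg of every $E_i$ is paired with a leg of the row or column index. Denote its norm by $\kappa(p_1,q_1,\dots,p_N,q_N)$.

Apply the Pairing Lemma to the leg $R_{p_i}$, with $m=p_i$, and let $M$ be the value of $\kappa$ when $p_i$ is replaced by $1$. The matrix $u(y)$ is a column of $m$ blocks, and by functoriality the $k$-th block has norm at most $M\|y_k\|$. Hence $b(\Phi^m)\le M\sqrt m$.

Next take $E=R_m$ and expand all the other pairs. This writes $u(e)$ as a sum of a number of terms that does not depend on $m$. Up to added zero entries, each term is the image under a complete contraction of the column $[e_k]$ over $\alpha(\C,\dots,R_m,\dots,\C)$, which has norm one by \eqref{eq:unit}. So $a(\Phi^m)$ is bounded in $m$, and the Limit Lemma gives $\kappa=a(\Phi^{p_i})\le M$.

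The same argument, with rows and columns interchanged, allows us to replace $q_i$ by $1$. Therefore $\kappa\le\kappa(1,\dots,1)=1$. By \eqref{eq:Tx}, the Kronecker product of any $N$ contractive matrices is then contractive for $\alpha$, that is, $\alpha\le\proj$. Applying this to $\alpha'$ and dualizing, we get $\min\le\alpha$.
\end{proof}

A completely injective tensor functor on $\ONORM$ is determined by its restriction to $\OFIN$. We have thus obtained the following characterization.

\begin{corollary}\label{cor:functor}
On $\OFIN$ or $\ONORM$ there are exactly $N!$ $N$-fold tensor functors which preserve complete isometries and complete quotients in each variable, namely the products $h_\sigma$.
\end{corollary}

\section{Some consequences}\label{sec:cons}

Suppose that $\alpha$ is equivalent to a completely right-injective norm and also to a completely right-projective one. Then it has finite right defect, so it is equivalent to $h$ or to $h^t$. By \eqref{eq:hvalues}, one of the sequences
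\begin{equation}\label{eq:test}
\alpha(\Delta_m;C_m,R_m),\qquad\alpha(\Delta_m;R_m,C_m)
\end{equation}
is bounded and the other is of order $m$. For a symmetric norm the two sequences coincide, and so the classical incompatibility reappears.

\begin{corollary}
No symmetric o.s.\ tensor norm is equivalent both to a completely right-injective norm and to a completely right-projective one.
\end{corollary}

Since duality interchanges injectivity and projectivity on $\OFIN$, self-duality can replace either hypothesis of the Uniqueness Theorem.

\begin{corollary}
Let $\alpha=\alpha'$ on $\OFIN$. If $\alpha$ is completely injective or completely projective on one side, then $\alpha=h$ or $\alpha=h^t$.
\end{corollary}

\subsection{$\lambda$-o.s.\ tensor norms}

All $\lambda$-o.s.\ tensor norms are completely projective \cite[Prop.~6.2]{Wie} (see also \cite[Sec.~10]{CDG}). The question of their injectivity, studied in \cite{AKL}, therefore has a complete answer.

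\begin{corollary}
A $\lambda$-o.s.\ tensor norm is completely injective on one side if and only if it is $h$ or $h^t$.
\end{corollary}

\begin{example}
For $0<\theta<1$, consider the $\lambda$-o.s.\ tensor norm $\odot^\theta$ of \cite[Sec.~2]{CDG}, associated with the matrix product $(1-\theta)AB+\theta BA$. Apply this product to the contractions $\sum_ke_{1k}\otimes e_k\in M_m(C_m)$ and $\sum_ke_{k1}\otimes e_k\in M_m(R_m)$, in both orders, and take the $(1,1)$ entry. We find that
\[
(1-\theta)\Delta_m+\theta\,e_1\otimes e_1\in C_m\otimes R_m\quad\text{and}\quad\theta\Delta_m+(1-\theta)\,e_1\otimes e_1\in R_m\otimes C_m
\]
have norm at most one. Both sequences in \eqref{eq:test} are thus bounded. Hence $\odot^\theta$ is not equivalent to any completely right-injective or completely left-injective norm.
\end{example}

\subsection{Natural o.s.\ tensor norms}

Write $\alpha\backslash$ and $\alpha/$ for the completely right-injective and right-projective hulls of $\alpha$, and $/\alpha$ and $\backslash\alpha$ for their left versions. The \emph{natural} norms are those obtained from $\min$ or $\proj$ by finitely many of these operations. Those obtained from $\min$ lie below both $h$ and $h^t$, and those obtained from $\proj$ lie above both \cite[Sec.~12]{CDG}. In neither case can they be equivalent to $h$ or $h^t$.

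\begin{corollary}
For every natural o.s.\ tensor norm $\alpha$, the norms $\alpha\backslash$ and $\alpha\backslash/$ are not equivalent, and neither are $\alpha/$ and $\alpha/\backslash$. The same holds for the left hulls.
\end{corollary}

For instance, the dominations $\proj\backslash\le\proj\backslash/$ and $\min/\backslash\le\min/$ are strict. Both are among those left undecided in \cite[Problem~7]{CDG}.

\section{Conclusions and some open questions}

The passage from Banach spaces to operator spaces makes injectivity and projectivity compatible, and we have seen that it does so in exactly two ways. The Gap Lemma forces a choice between rows and columns, and once this choice is made the Limit Lemma determines every matrix norm. The following questions lie beyond our arguments.

\textbf{Problem 1:} Associativity played no role in our hypotheses. Are $\min$, $\proj$, $h$ and $h^t$ the only associative o.s.\ tensor norms?

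\textbf{Problem 2:} Theorem \ref{thm:main} requires injectivity and projectivity in the same variable. Which o.s.\ tensor norms are completely left-injective and completely right-projective?

\textbf{Problem 3:} Our gauges are unitarily invariant. Can one describe all assignments of norms on $E^m$ which satisfy (G1) and have defect one, without assuming (G2)? Examples are the norms of $X\otimes_hE\otimes_hY$ with $\dim X\cdot\dim Y=m$, and those of $E$-valued Banach lattices.

\end{document}
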